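\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S^{d-1}}
\newcommand{\x}{\mathbf x}
\newcommand{\g}{\mathbf g}
\newcommand{\bv}{\mathbf v}
\newcommand{\bb}{\mathbf b}
\newcommand{\cK}{\mathcal K}
\newcommand{\cG}{\mathcal G}
\newcommand{\tq}{\widetilde q}
\newcommand{\tU}{\widetilde U}
\newcommand{\dotp}[2]{\langle #1,#2\rangle}
\DeclareMathOperator*{\argmin}{argmin}

\title{Recovery from non-linear and heavy-tailed measurements without chaining}
\author{Claude}
\date{Autonomous unpublished manuscript}

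\begin{document}
\maketitle

\begin{abstract}
Goldstein, Minsker and Wei showed that a truncated estimator recovers a structured
signal from non-linear, heavy-tailed, elliptically symmetric measurements, with
exponential confidence and at a rate governed by the Gaussian mean width. Their
proof uses generic chaining and the majorizing measure theorem. We give a short
elementary proof. Conditionally on the responses and on the component of the design
along the signal, the high-dimensional part of the error is a weighted sum of
independent uniform vectors on a sphere, and Jensen's inequality compares this sum
with a single Gaussian vector. The argument covers the constrained and the penalized
estimator, gives explicit constants, and needs no lower bound on the sample size.
\end{abstract}

\section{Introduction.}

Consider the \emph{single index model}
\begin{equation}\label{model}
y=f(\dotp{\x}{\theta_*},\delta),
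\end{equation}
in which the design vector $\x\in\R^d$ and the noise $\delta$ are independent and the
link $f$ is an arbitrary, unknown, measurable function. We observe $m$ independent
copies $(\x_i,y_i)$ of $(\x,y)$ and wish to find the direction of $\theta_*$.
Structural information, such as sparsity or low rank, is encoded by a closed set
$\Theta\subseteq\R^d$.

When $\x$ is standard Gaussian and $\|\theta_*\|_2=1$, the vector $\E y\x$ is a
multiple $\eta\theta_*$ of the signal \citep{Brillinger}. The same holds for
spherically symmetric designs \citep{LiDuan}. For Gaussian designs, \citet{PVY} and
\citet{PV} turned this fact into non-asymptotic error bounds in terms of the Gaussian
mean width $\omega$. \citet*{GMW} treated heavy-tailed elliptical designs. Their main
result, Theorem 3.1 of that paper, states that under a moment condition of order
$2(1+\kappa)$ a truncated estimator $\widehat\theta_m$ satisfies
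\begin{equation}\label{original}
\Prob\left(\|\widehat\theta_m-\eta\theta_*\|_2\ge
C_1\frac{(\omega(T_*)+1)\beta}{\sqrt m}\right)\le C_2e^{-\beta/2}
\end{equation}
whenever $\beta\ge8$ and $m\ge\beta^2(\omega(T_*)+1)^2$. Here $T_*$ is the set of unit
vectors in the descent cone of $\Theta$ at $\eta\theta_*$, and $C_1,C_2$ depend only
on $\kappa$ and on the moment; the definitions are recalled in Sections
\ref{sec:back} and \ref{sec:main}.

The original proof regards the error as a multiplier process, in the manner of
\citet{Mendelson}. After symmetrization, it runs a generic chaining over three ranges
of scales, using Bernstein's inequality, a refined tail bound for Rademacher sums and
estimates for order statistics. The majorizing measure theorem then converts the
outcome into a mean width. A more recent route to mean width bounds is the convex
order comparison between sub-Gaussian and Gaussian vectors
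\citep{vanHandel,SongTalagrand}, which strengthens Talagrand's comparison theorem. It
does not give \eqref{original} directly, since the truncated summands are not
sub-Gaussian uniformly in $m$.

Our contribution is a proof of \eqref{original} that uses none of these tools. The
chaining argument allows the multipliers to depend on the design in any way, whereas
in model \eqref{model} they depend on the direction of $\x$ through one coordinate
only. Once that coordinate and the multiplier are fixed, the rest of the direction is
uniform on a sphere, and a uniform vector on a sphere is a conditional expectation of
a Gaussian vector. This leaves two sums of independent real random variables to be
controlled. The only concentration result we need is the classical Gaussian one, and
its few lines of proof are reproduced in Appendix \ref{app}.

Both ingredients have a history. Splitting the design along $\theta_*$ and
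conditioning is the method of \citet{PVY} for Gaussian designs, and theirs is the
argument closest to ours. The use of Jensen's inequality is that of the classical
comparison between Rademacher and Gaussian sums \citep[Section 4.2]{LT}; a version
for spheres and Stiefel manifolds is in \citet{Tropp}. What we add is the observation
that the two combine to handle every elliptical design, although the two components
of such a design are in general dependent. The deterministic reductions and the bias
estimate below are streamlined forms of those in \citet{GMW}.

\section{Definitions and background material.}\label{sec:back}

We fix the notation and record the one property of the design on which the proof
rests. Throughout, $\g$ is a standard Gaussian vector in $\R^d$, while $\Sph$ and
$B_2^d$ are the Euclidean unit sphere and unit ball.

\subsection{Elliptically symmetric distributions.}

A centered elliptically symmetric vector with covariance $\mathbf\Sigma$ can be
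written as $\x=\mu\mathbf\Sigma^{1/2}U$, where $U$ is uniform on $\Sph$, and $\mu\ge0$
is independent of $U$ with $\E\mu^2=d$. As in \citet{GMW}, the results are stated for
\[
\mathbf\Sigma=\mathbf I,\qquad \|\theta_*\|_2=1,
\]
and Remark \ref{rem:sigma} covers other covariances. Thus $\mu=\|\x\|_2$, and
$\mu,U,\delta$ are independent. (On the event $\x=0$ we draw $U$ independently; this
has no effect on the estimators.) Put
\[
\tU=\sqrt d\,U,\qquad q=\frac{\mu y}{\sqrt d},\qquad s=\dotp{\tU}{\theta_*},
\qquad \eta=\E\dotp{y\x}{\theta_*}.
\]
Then $y\x=q\tU$ and $\eta=\E qs$.

\begin{proposition}\label{prop:split}
If $d\ge2$, then
\begin{equation}\label{split}
\tU=s\,\theta_*+\sqrt{1-s^2/d}\;V,
\end{equation}
where $V$ is uniform on the sphere of radius $\sqrt d$ in $\theta_*^\perp$ and is
independent of $(s,q)$.
\end{proposition}

\begin{proof}
Almost surely $s^2<d$, so \eqref{split} defines a point $V$ of that sphere. Let $Q$ be
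an orthogonal map fixing $\theta_*$. Replacing $U$ by $QU$ preserves the law of
$(\mu,U,\delta)$, changes neither $s$ nor $q=\mu f(\mu s/\sqrt d,\delta)/\sqrt d$, and
replaces $V$ by $QV$. Hence $(s,q,V)$ and $(s,q,QV)$ have the same law. Averaging
over $Q$ with respect to Haar measure proves the claim.
\end{proof}

\subsection{Geometry.}

\begin{definition}[Support function and mean width]
For non-empty $T\subseteq B_2^d$, let
\[
h_T(\bv)=\sup_{t\in T}\dotp{\bv}{t},\qquad \omega(T)=\E h_T(\g).
\]
\end{definition}

The function $h_T$ is subadditive and positively homogeneous, hence convex. Moreover,
$h_T(\bv)\le\|\bv\|_2$ and $\omega(T)\ge0$.

\begin{definition}[Descent cone]
For $\theta\in\Theta$, let
$D(\Theta,\theta)=\{r(\theta'-\theta):\ r\ge0,\ \theta'\in\Theta\}$.
\end{definition}

\begin{definition}[Restricted set and compatibility constant]
For a norm $\|\cdot\|_\cK$ on $\R^d$, a point $\theta\in\R^d$ and a set
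$S\subseteq\R^d$, let
\[
\mathbb S_2(\theta)=\left\{\bv:\ \|\theta+\bv\|_\cK\le\|\theta\|_\cK
+\tfrac12\|\bv\|_\cK\right\},\qquad
\Psi(S)=\sup_{\bv\in S\setminus\{0\}}\frac{\|\bv\|_\cK}{\|\bv\|_2}.
\]
\end{definition}

\section{Main results.}\label{sec:main}

In this section we recall the two estimators of \citet{GMW} and state the bounds that
we prove for them. The moment assumption is the same as in that paper: for some
$\kappa>0$,
\begin{equation}\label{moment}
\phi:=\E|q|^{2(1+\kappa)}<\infty.
\end{equation}

\subsection{Description of the estimators.}

Let $\tau=m^{\frac1{2(1+\kappa)}}$ and $\tq=\mathrm{sign}(q)(|q|\wedge\tau)$. A
subscript $i$ marks a quantity computed from the $i$-th observation. Set
\[
\bb=\frac1m\sum_{i=1}^m\tq_i\tU_i,\qquad
L_m^\tau(\theta)=\|\theta\|_2^2-2\dotp{\bb}{\theta}.
\]
The constrained and the penalized estimator are
\[
\widehat\theta_m\in\argmin_{\theta\in\Theta}L_m^\tau(\theta),\qquad
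\widehat\theta_m^\lambda=\argmin_{\theta\in\R^d}
\big[L_m^\tau(\theta)+\lambda\|\theta\|_\cK\big].
\]
The set $\Theta$ need not be convex, and any minimizer may be chosen. We leave aside
the trivial case in which $\Theta$ is a single point.

\subsection{Performance guarantees.}

All our constants are multiples of
\[
K=K(\kappa,\phi):=(1+\phi)\,e^{10+8/\kappa},
\]
a value that we have not tried to optimize.

\begin{theorem}\label{thm:1}
Let $\x$ be isotropic and spherically symmetric, and let \eqref{model} and
\eqref{moment} hold. Suppose that $\eta\theta_*\in\Theta$, and put
$T_*=D(\Theta,\eta\theta_*)\cap\Sph$. Then, for all $m\ge1$ and $\beta\ge1$,
\[
\Prob\left(\|\widehat\theta_m-\eta\theta_*\|_2\ge
32K\,\frac{\omega(T_*)\sqrt\beta+\beta}{\sqrt m}\right)\le4e^{-\beta}.
\]
\end{theorem}

\begin{remark}
Since $\sqrt\beta\le\beta$, this contains \eqref{original} with $C_1=32K$ and
$C_2=4$, with no condition on $m$. In the same way, the next statement contains
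Theorem 3.2 of \citet{GMW}.
\end{remark}

\begin{theorem}\label{thm:2}
Let $\x$ be isotropic and spherically symmetric, let \eqref{model} and \eqref{moment}
hold, and let $\eta\ne0$. Suppose that the unit ball $\cG$ of $\|\cdot\|_\cK$ lies in
$B_2^d$. Then, for all $m\ge1$, $\beta\ge1$ and
$\lambda\ge64K(\omega(\cG)\sqrt\beta+\beta)/\sqrt m$,
\[
\Prob\left(\|\widehat\theta_m^\lambda-\eta\theta_*\|_2\ge
\tfrac32\lambda\,\Psi(\mathbb S_2(\eta\theta_*))\right)\le4e^{-\beta}.
\]
\end{theorem}

\begin{remark}[Non-isotropic designs]\label{rem:sigma}
If $\mathbf\Sigma\succ0$ and $\|\mathbf\Sigma^{1/2}\theta_*\|_2=1$, the theorems apply
to the design $\mathbf\Sigma^{-1/2}\x$, the signal $\mathbf\Sigma^{1/2}\theta_*$ and
the set $\mathbf\Sigma^{1/2}\Theta$, because this change of variables preserves
$\dotp{\x}{\theta_*}$.
\end{remark}

\section{Proofs.}

After two preliminary lemmas, we reduce both theorems to a single deviation bound for
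\[
\Delta:=\bb-\eta\theta_*.
\]
That bound is Lemma \ref{lem:main}, proved in Section \ref{sec:conc}.

\subsection{Preliminaries.}

In both lemmas, $T$ is a non-empty subset of $B_2^d$. The first is the standard
Gaussian concentration inequality, in the form due to Maurey and Pisier
\citep{Pisier}; see Appendix \ref{app}.

\begin{lemma}\label{lem:gauss}
For every $r\ge0$, we have $\E e^{rh_T(\g)}\le\exp\big(r\omega(T)+\pi^2r^2/8\big)$.
\end{lemma}

The second transfers it to spheres.

\begin{lemma}\label{lem:sphere}
Let $V_1,\dots,V_k$ be independent and uniform on the sphere of radius $\sqrt d$ in a
subspace $H\subseteq\R^d$ of dimension $n\ge d/2$. If $c_1,\dots,c_k$ are real numbers
with $(\sum_ic_i^2)^{1/2}\le\sigma$, then
\[
\E\exp h_T\Big(\sum_ic_iV_i\Big)\le\exp\big(2\sigma\omega(T)+4\sigma^2\big).
\]
\end{lemma}

\begin{proof}
Let $P$ be the orthogonal projection onto $H$, and let $\rho=\E\|P\g\|_2/\sqrt d$. The
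inequality $\|\cdot\|_2\ge\|\cdot\|_1/\sqrt n$ in an orthonormal basis of $H$ gives
$\rho\ge\sqrt{2n/(\pi d)}\ge1/\sqrt\pi$.

Take independent copies $\g_i$ of $\g$, and realize $V_i$ as
$\sqrt d\,P\g_i/\|P\g_i\|_2$. Since $V_i$, $\|P\g_i\|_2$ and $\g_i-P\g_i$ are
independent,
\[
\E(\g_i\mid V_1,\dots,V_k)=\rho V_i.
\]
The function $e^{h_T}$ is convex, so Jensen's inequality yields
\[
\E\exp h_T\Big(\sum_ic_iV_i\Big)\le
\E\exp h_T\Big(\frac1\rho\sum_ic_i\g_i\Big)=\E e^{rh_T(\g)},
\]
where $r=(\sum_ic_i^2)^{1/2}/\rho\le\sqrt\pi\,\sigma$. Now apply Lemma
\ref{lem:gauss}, noting that $\sqrt\pi<2$ and $\pi^3/8<4$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:1}.}

For every $\bv\in\R^d$, expanding the square gives
\begin{equation}\label{expand}
L_m^\tau(\eta\theta_*+\bv)-L_m^\tau(\eta\theta_*)=\|\bv\|_2^2-2\dotp{\Delta}{\bv}.
\end{equation}
For $\bv=\widehat\theta_m-\eta\theta_*$ the left side is at most zero. Hence either
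$\bv=0$, or $\bv/\|\bv\|_2\in T_*$ and $\|\bv\|_2\le2h_{T_*}(\Delta)$. The theorem now
follows from Lemma \ref{lem:main} with $T=T_*$. \qed

\subsection{Proof of Theorem \ref{thm:2}.}

By Lemma \ref{lem:main} with $T=\cG$, the event $h_\cG(\Delta)<\lambda/4$ has
probability at least $1-4e^{-\beta}$. We work on this event and put
$\bv=\widehat\theta^\lambda_m-\eta\theta_*$. If $\bv\ne0$, then
$2\dotp{\Delta}{\bv}<\frac\lambda2\|\bv\|_\cK$, so \eqref{expand} and the minimality
of $\widehat\theta_m^\lambda$ give
\[
0<\|\bv\|_2^2<\lambda\Big(\tfrac12\|\bv\|_\cK+\|\eta\theta_*\|_\cK
-\|\eta\theta_*+\bv\|_\cK\Big)\le\tfrac32\lambda\|\bv\|_\cK.
\]
The bracket is positive, so $\bv\in\mathbb S_2(\eta\theta_*)$. Dividing by $\|\bv\|_2$
gives $\|\bv\|_2<\frac32\lambda\Psi(\mathbb S_2(\eta\theta_*))$. This inequality also
holds if $\bv=0$, because $\mathbb S_2(\eta\theta_*)$ contains the non-zero vector
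$-\eta\theta_*$. \qed

\subsection{Bias of the truncation.}

The bias is needed only in the direction of $\theta_*$. One application of H\"older's
inequality bounds it, together with the only other moment that we shall use.

\begin{lemma}\label{lem:bias}
Under \eqref{moment}, we have $\E\,\tq^{\,2}e^{|s|}\le K$ and
$|\E\,\tq s-\eta|\le K/\sqrt m$.
\end{lemma}

\begin{proof}
Let $p=2+2/\kappa$, the exponent conjugate to $2(1+\kappa)/(2+\kappa)$. Lemma
\ref{lem:sphere} with $H=\R^d$, $k=1$ and $T=\{\pm\theta_*\}$, for which
$\omega(T)\le1$, gives $\E e^{p|s|}\le e^{2p+4p^2}$. Therefore
\[
\E(1\vee|q|)^{2+\kappa}e^{|s|}\le(1+\phi)^{1-1/p}e^{2+4p}\le K.
\]
The first claim follows at once. The second follows from $\eta=\E qs$,
$|s|\le e^{|s|}$ and
\[
|q-\tq|\le|q|\mathbf 1_{\{|q|>\tau\}}\le\frac{|q|^{2+\kappa}}{\tau^{1+\kappa}}
=\frac{|q|^{2+\kappa}}{\sqrt m}.\qedhere
\]
\end{proof}

\subsection{Concentration via conditioning.}\label{sec:conc}

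\begin{lemma}\label{lem:main}
Under \eqref{moment}, for every non-empty $T\subseteq B_2^d$ and all $m\ge1$,
$\beta\ge1$,
\[
\Prob\left(h_T(\Delta)\ge16K\,\frac{\omega(T)\sqrt\beta+\beta}{\sqrt m}\right)
\le4e^{-\beta}.
\]
\end{lemma}

\begin{proof}
Put $a_i=\tq_i/\sqrt m$ and $\sigma=(\sum_ia_i^2)^{1/2}$. Since $\tau\le\sqrt m$, we
have $|a_i|\le1$. By Proposition \ref{prop:split},
\[
\sqrt m\,\Delta=A\theta_*+W,\qquad
A=\sum_{i=1}^ma_is_i-\sqrt m\,\eta,\qquad
W=\sum_{i=1}^ma_i\sqrt{1-s_i^2/d}\;V_i,
\]
where $W=0$ if $d=1$.

Condition on $(s_i,q_i)_{i\le m}$. This fixes $\sigma$ and the coefficients in $W$,
while the $V_i$ remain independent and uniform. Lemma \ref{lem:sphere} with
$H=\theta_*^\perp$, of dimension $d-1\ge d/2$, therefore gives
\begin{equation}\label{vector}
\E\exp\big(h_T(W)-2\sigma\omega(T)-4\sigma^2\big)\le1.
\end{equation}
For $d=1$ this inequality is trivial.

It remains to treat the real variables $A$ and $\sigma^2$. For $|a|\le1$, the
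exponential series shows that $e^{as}\le1+as+a^2e^{|s|}$ and $e^{a^2}\le1+2a^2$. By
Lemma \ref{lem:bias},
\[
\E e^{\pm a_is_i}\le1\pm\frac{\eta}{\sqrt m}+\frac{2K}m,\qquad
\E e^{a_i^2}\le1+\frac{2K}m.
\]
Using $1+u\le e^u$ and independence, we obtain
\begin{equation}\label{scalar}
\E e^{A}\le e^{2K},\qquad \E e^{-A}\le e^{2K},\qquad \E e^{\sigma^2}\le e^{2K}.
\end{equation}

Apply Markov's inequality to the four bounds in \eqref{vector} and \eqref{scalar}.
Since $K\ge1$ and $\beta\ge1$, with probability at least $1-4e^{-\beta}$ we have
\begin{equation}\label{event}
|A|<3K\beta,\qquad\sigma^2<3K\beta,\qquad
h_T(W)<2\sigma\omega(T)+4\sigma^2+\beta.
\end{equation}
On this event,
\[
\sqrt m\,h_T(\Delta)\le|A|+h_T(W)<2\sqrt{3K\beta}\,\omega(T)+16K\beta
\le16K\big(\omega(T)\sqrt\beta+\beta\big).\qedhere
\]
\end{proof}

This completes the proofs of both theorems.

\begin{remark}[Sub-Gaussian deviations]
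Suppose that $1\le\beta\le m/\tau^2=m^{\kappa/(1+\kappa)}$. Then we may multiply
$a_i$, $\sigma$, $A$ and $W$ by $\sqrt\beta$ in the last proof and still have
$|a_i|\le1$. Inequality \eqref{vector} is unchanged, and \eqref{scalar} holds with
$e^{2K\beta}$ on the right, so \eqref{event} is unchanged as well. The final display
now bounds $\sqrt{\beta m}\,h_T(\Delta)$. In this range of $\beta$, Theorem
\ref{thm:1} therefore improves to
\[
\Prob\left(\|\widehat\theta_m-\eta\theta_*\|_2\ge
32K\,\frac{\omega(T_*)+\sqrt\beta}{\sqrt m}\right)\le4e^{-\beta}.
\]
\end{remark}

\appendix
\section{Gaussian concentration.}\label{app}

For completeness, we include the argument of Maurey and Pisier.

\begin{proof}[Proof of Lemma \ref{lem:gauss}]
By monotone convergence along finite sets increasing to a dense subset of $T$, we may
assume that $T$ is finite. Order $T$, and let $t(\bv)$ be its first element attaining
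$h_T(\bv)$. Let $\g'$ be an independent copy of $\g$, and put
\[
\g_\alpha=\g\sin\alpha+\g'\cos\alpha,\qquad
\dot\g_\alpha=\g\cos\alpha-\g'\sin\alpha.
\]
For each $\alpha$, these are independent standard Gaussian vectors. The map
$\alpha\mapsto h_T(\g_\alpha)$ is Lipschitz, with derivative
$\dotp{\dot\g_\alpha}{t(\g_\alpha)}$ wherever it is differentiable. Thus
$h_T(\g)-h_T(\g')=\int_0^{\pi/2}\dotp{\dot\g_\alpha}{t(\g_\alpha)}\,d\alpha$.
Jensen's inequality, first in $\g'$ and then in $\alpha$, gives
\[
\E e^{r(h_T(\g)-\omega(T))}\le\E e^{r(h_T(\g)-h_T(\g'))}
\le\frac2\pi\int_0^{\pi/2}
\E\exp\Big(\frac{\pi r}2\dotp{\dot\g_\alpha}{t(\g_\alpha)}\Big)\,d\alpha
\le e^{\pi^2r^2/8}.
\]
The last step holds because, given $\g_\alpha$, the inner product is a centered
Gaussian variable of variance at most one.
\end{proof}

\end{document}
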